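# An elementary proof of the Chen–He compactness and extension theorem for the Calabi flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and He proved that Kähler potentials which are bounded and have bounded Ricci curvature are bounded in $C^{3,\alpha}$. They deduced that the Calabi flow exists as long as its Ricci curvature stays bounded. We prove both statements using the maximum principle, integration by parts and linear elliptic estimates. The key step is a short integral inequality, which replaces Evans–Krylov theory. An energy estimate then replaces the existence theory for rough initial data.

## 1. Introduction

Let $(M,\omega)$ be a compact connected Kähler manifold of complex dimension $n$. For a smooth real function $\varphi$ with $\omega_\varphi=\omega+\sqrt{-1}\partial\bar\partial\varphi>0$, write $h$ for the metric of $\omega$ and $g$ for the metric of $\omega_\varphi$. The Calabi flow is
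$$\dot\varphi=R(g)-\underline R,$$
where $R$ is the scalar curvature and the constant $\underline R$ is its average.

We reprove the following main result of Chen and He [CH, Theorems 1.4 and 1.5].

**Theorem 1.**

**(a)** *If $|\varphi|\le K$ and $|\mathrm{Ric}(g)|_g\le K$, then for every $\alpha\in(0,1)$,*
$$C^{-1}\omega\le\omega_\varphi\le C\omega,\qquad \|\varphi\|_{C^{3,\alpha}(M,h)}\le C,$$
*where $C=C(M,\omega,K,\alpha)$. These metrics therefore form a precompact set in $C^{1,\alpha}$ for every $\alpha\in(0,1)$.*

**(b)** *Let $\varphi(t)$, $0\le t<\tau<\infty$, be a smooth Calabi flow. If $|\mathrm{Ric}(g(t))|_{g(t)}$ is bounded on $M\times[0,\tau)$, then the flow extends smoothly past $\tau$.*

The other results of [CH], on rough initial data, stability and removable singularities, are neither used nor reproved here.

### Previous proofs and results

The existing proofs have three steps.

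1. **Equivalence of the metrics.** Chen and He combine Green's formula, Yau's Laplacian estimate and a lower volume bound of Chen–Tian. Székelyhidi [Sz] shortened the lower volume bound.

2. **The $C^{3,\alpha}$ bound.** This step is stated in one sentence in [CH], but it needs a nonlinear estimate. Linear $L^p$ theory applies only once $g$ has a controlled modulus of continuity. Calabi's classical third-order estimate does not provide one, because it requires control of $\nabla\mathrm{Ric}$. Tosatti and Weinkove [TW, Lemma 1] spell the step out, using the Evans–Krylov method and Moser's Harnack inequality. One can instead quote the $C^{2,\alpha}$ theory for Monge–Ampère equations with Hölder right-hand side [W, CW].

3. **Continuation of the flow.** Chen and He prove existence and smoothing for $C^{3,\alpha}$ initial data, using maximal regularity in continuous interpolation spaces. He [He] and He–Zeng [HZ] later treated rougher data.

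Stronger theorems are now known, with harder proofs. Chen, Darvas and He [CDH] replace the bound on $\varphi$ by a bound on Aubin's functional, by reducing to Theorem 1(a). Chen and Cheng [CC] show that bounded scalar curvature suffices for extension, and Li, Zhang and Zheng [LZZ] treat $L^p$ scalar curvature bounds. Chen and Cheng also pass from metric equivalence to higher regularity through Evans–Krylov–Caffarelli theory. A recent preprint [O] reports a finite-time singularity on $\mathbb{CP}^{10}$, which would show that some hypothesis in (b) is necessary.

### What is new

We replace the nonlinear regularity theory in step 2 by the following inequality. Let $T$ be the difference of the Levi-Civita connections of $h$ and $g$.

**Proposition 2.** *Let $g$ be any Kähler metric on $M$ with $\Lambda^{-1}h\le g\le\Lambda h$. For every real $p\ge2$,*
$$\int_M|T|_g^{2p}\,dV_g\le C(M,h,\Lambda,p)\int_M\bigl(1+|\mathrm{Ric}(g)|_g\bigr)^p\,dV_g .$$

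The proof consists of two integrations by parts. It uses no Harnack inequality, Sobolev inequality, iteration or blow-up argument. The same formula that starts this proof also gives step 1. We replace step 3 by one energy estimate, so the flow only has to be restarted from a smooth metric.

The pointwise formulas are classical. Formula (3) below is the Chern–Lu inequality [Lu], and its use for Laplacian estimates is well known (see [JMR]). The upper volume bound in Section 3 follows the argument of [CH]. Formula (4) underlies Calabi's third-order estimate, in the form given by Phong–Sesum–Sturm [PSS]. Yau [Y] coupled Calabi's quantity with a trace in the maximum principle, and integral versions for smooth data go back to Riebesehl–Schulz [RS].

Our observation is that the derivative of the Ricci tensor enters only as a divergence, so the integrated argument needs no derivative of curvature. I have not found Proposition 2, or this proof of Theorem 1, in the literature.

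### Standard facts used

Besides the Sobolev–Morrey embeddings, we use the following general facts.

**(G) Green's formula.** If $\Delta_hw\ge-L$ with $L\ge0$, then $\sup w\le\overline w+C(M,h)L$, where $\overline w$ is the $h$-average of $w$.

**(L) Linear elliptic estimates** [GT, Theorem 9.11 and Chapter 6]. Let $\mathcal L=a^{rs}\partial_r\partial_s$ be uniformly elliptic with continuous coefficients on a ball $\Omega$. For $\Omega'\Subset\Omega$ and $1<p<\infty$,
$$\|w\|_{W^{2,p}(\Omega')}\le C\bigl(\|\mathcal Lw\|_{L^p(\Omega)}+\|w\|_{L^p(\Omega)}\bigr).$$
The constant depends on $\mathcal L$ only through its ellipticity bounds and the modulus of continuity of its coefficients. For the fixed metric $h$ we also have $\|w\|_{C^{3,\alpha}}\le C(\|\Delta_hw\|_{C^{1,\alpha}}+\|w\|_{C^0})$.

**(I) Interpolation** [Ha, §12]. Let $D$ be the connection of $h$. For a tensor $v$ and $1\le j\le l$,
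$$\|D^jv\|_{L^{2l/j}}\le C\|v\|_{L^\infty}^{1-j/l}\|D^lv\|_{L^2}^{j/l},\qquad \|D^jv\|_{L^2}\le C\|v\|_{L^2}^{1-j/l}\|D^lv\|_{L^2}^{j/l}.$$

**(S) Smooth short-time existence** [MM]. Consider $\dot w=-A^{pq}A^{rs}D_pD_qD_rD_sw+f$ on a closed manifold, where $A$ and $f$ are smooth functions of the 3-jet of $w$ and $A$ is positive definite. Every smooth initial function has a unique smooth solution for a short time. We need no lower bound on that time.

## 2. Two pointwise formulas

In Sections 2–4, norms, integrals, the connection $\nabla$ and the Laplacian $\Delta=g^{a\bar b}\partial_a\partial_{\bar b}$ refer to $g$ unless indicated otherwise. Hats refer to $h$. Our conventions are
$$\Gamma^k_{ai}=g^{k\bar j}\partial_ag_{i\bar j},\qquad R_{a\bar bi}{}^k=-\partial_{\bar b}\Gamma^k_{ai},\qquad R_i{}^k=g^{a\bar b}R_{a\bar bi}{}^k=g^{k\bar j}R_{i\bar j}.$$
Put
$$u=g^{i\bar j}h_{i\bar j},\qquad T^k_{ai}=\hat\Gamma^k_{ai}-\Gamma^k_{ai}.$$
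The definitions give
$$\nabla_ah_{i\bar j}=T^k_{ai}h_{k\bar j},\qquad \nabla_{\bar b}T^k_{ai}=R_{a\bar bi}{}^k-\hat R_{a\bar bi}{}^k.\tag{1}$$

**The Laplacian of $u$.** At a given point choose coordinates with $g_{i\bar j}=\delta_{ij}$ and $h_{i\bar j}=\lambda_i\delta_{ij}$. Then $u=\sum\lambda_i$. Set $P=\sum_{a,i,k}\lambda_k|T^k_{ai}|^2$. Differentiating $u$ once and twice by means of (1) gives
$$\partial_au=\sum_i\lambda_iT^i_{ai},\qquad \Delta u=P+\sum_i\lambda_iR_{i\bar i}-\sum_{a,i}\hat R_{a\bar ai\bar i}.\tag{2}$$
Let $B\ge0$ be an upper bound for the bisectional curvature of $h$, so that $\hat R_{a\bar ai\bar i}\le B\lambda_a\lambda_i$. Then (2) and the Cauchy–Schwarz inequality give
$$|\partial u|^2\le uP,\qquad \Delta u\ge P-|\mathrm{Ric}|\,u-Bu^2.\tag{3}$$

**The Laplacian of $T$.** The Bianchi identity $\nabla_aR_{i\bar bj}{}^k=\nabla_iR_{a\bar bj}{}^k$ and (1) give
$$g^{a\bar b}\nabla_a\nabla_{\bar b}T^k_{ij}=\nabla_aE^{ak}_{ij},\qquad\text{where}\quad E^{ak}_{ij}=\delta^a_iR_j{}^k-g^{a\bar b}\hat R_{i\bar bj}{}^k.$$
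The traced commutator $g^{a\bar b}[\nabla_a,\nabla_{\bar b}]$ acts on each index of $T$ by plus or minus the Ricci tensor. Hence the rough Laplacian $\nabla^*\nabla=-g^{a\bar b}(\nabla_a\nabla_{\bar b}+\nabla_{\bar b}\nabla_a)$ satisfies
$$\nabla^*\nabla T=-2\nabla_aE^a+\mathrm{Ric}*T,\qquad |\mathrm{Ric}*T|\le C(n)|\mathrm{Ric}||T|.\tag{4}$$

## 3. Equivalence of the metrics

Assume the hypotheses of Theorem 1(a). By (3), $\Delta\log u\ge-K-Bu$. Since $\Delta\varphi=n-u$,
$$\Delta\bigl(\log u-(B+1)\varphi\bigr)\ge u-K-n(B+1).$$
At a maximum of $\log u-(B+1)\varphi$ we therefore have $u\le K+n(B+1)$. As $|\varphi|\le K$, it follows that $u\le C$ everywhere.

Let $F=\log(\omega_\varphi^n/\omega^n)$. Then
$$\sqrt{-1}\partial\bar\partial F=\mathrm{Ric}(\omega)-\mathrm{Ric}(\omega_\varphi)\ge\mathrm{Ric}(\omega)-K\omega-K\sqrt{-1}\partial\bar\partial\varphi,$$
so $\Delta_h(F+K\varphi)\ge-C$. Also $\int F\,\omega^n\le\int(e^F-1)\,\omega^n=0$. Applying (G) to $F+K\varphi$ gives $F\le C$.

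Thus $\sum\lambda_i=u\le C$ and $\prod\lambda_i=e^{-F}\ge C^{-1}$. Each $\lambda_i$ is therefore bounded above and below by positive constants:
$$\Lambda^{-1}h\le g\le\Lambda h,\qquad \Lambda=\Lambda(M,\omega,K).\tag{5}$$

## 4. Proof of Proposition 2

Here we assume only that $\Lambda^{-1}h\le g\le\Lambda h$. Put $S=1+|T|^2$ and $\rho=1+|\mathrm{Ric}|$, and set
$$X=\int S^p,\qquad Y=\int S^{p-2}|\nabla T|^2,\qquad Z=\int\bigl(\rho S^{p-1}+\rho^2S^{p-2}\bigr).$$
The tensor $\nabla T$ includes derivatives of both types, so $|dS|\le2S^{1/2}|\nabla T|$.

**First integration by parts.** We have $\Lambda^{-1}|T|^2\le P\le\Lambda|T|^2$ and $u\le n\Lambda$. So (3) gives
$$S\le\Lambda\,\Delta u+C\rho,\qquad |du|\le CS^{1/2}.$$
Multiply the first inequality by $S^{p-1}$ and integrate by parts:
$$X\le C\int S^{p-2}|dS||du|+CZ\le C\int S^{p-1}|\nabla T|+CZ\le C\sqrt{XY}+CZ.$$
Hence
$$X\le C(Y+Z).\tag{6}$$

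**Second integration by parts.** Let $V=S^{p-2}T$. Since $p\ge2$,
$$\mathrm{Re}\langle\nabla T,\nabla V\rangle=S^{p-2}|\nabla T|^2+\tfrac{p-2}{2}S^{p-3}|dS|^2\ge S^{p-2}|\nabla T|^2.$$
Also $|\nabla V|\le(2p-3)S^{p-2}|\nabla T|$ and $|E|\le C\rho$. Pair (4) with $V$ and integrate by parts on both sides:
$$Y\le C\int|E||\nabla V|+C\int\rho\,|T||V|\le C\int\rho S^{p-2}|\nabla T|+CZ\le C\sqrt{YZ}+CZ.$$
Hence $Y\le CZ$, and (6) gives $X\le CZ$.

By Young's inequality, $Z\le\varepsilon X+C_\varepsilon\int\rho^p$ for every $\varepsilon>0$. Taking $\varepsilon$ small gives $X\le C\int\rho^p$. ∎

## 5. Proof of Theorem 1(a)

Fix $p>2n/(1-\alpha)$. Cover $M$ by finitely many coordinate balls $\Omega'\Subset\Omega$, with each $\Omega$ relatively compact in its chart.

By (5) and Proposition 2, $\Gamma=\hat\Gamma-T$ is bounded in $L^{2p}(\Omega)$. Since $\partial_ag_{i\bar j}=g_{k\bar j}\Gamma^k_{ai}$, the functions $g_{i\bar j}$ are bounded in $W^{1,2p}(\Omega)$. By Morrey's embedding they are uniformly Hölder continuous.

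Applying $g^{a\bar b}\partial_{\bar b}$ to the same identity gives
$$g^{a\bar b}\partial_a\partial_{\bar b}\,g_{i\bar j}=-R_{i\bar j}+g^{a\bar b}g_{k\bar l}\,\Gamma^k_{ai}\overline{\Gamma^l_{bj}}.$$
The right side is bounded in $L^p(\Omega)$. By (L), applied to real and imaginary parts, $g_{i\bar j}$ is bounded in $W^{2,p}(\Omega')$, and hence in $C^{1,\alpha}$.

Finally, $\Delta_h\varphi=h^{i\bar j}g_{i\bar j}-n$, so (L) bounds $\varphi$ in $C^{3,\alpha}$. Precompactness follows from the same bound with a larger exponent and the Arzelà–Ascoli theorem. ∎

## 6. Proof of Theorem 1(b)

The Ricci bound controls $\dot\varphi=R-\underline R$. Since $\tau<\infty$, it also controls $\varphi$. Part (a) then gives
$$g(t)\ge C^{-1}h,\qquad \|\varphi(t)\|_{C^3}\le C\qquad(0\le t<\tau).\tag{7}$$
We show that (7) bounds all derivatives of $\varphi$.

In this section norms and integrals refer to $h$. All indices are real and refer to an $h$-orthonormal frame. We write $D_{pqrs}=D_pD_qD_rD_s$, and so on, and put $N_j=1+\|\varphi\|_{H^j}$. Constants are independent of $t$.

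**The equation.** Since $h$ is Kähler, $\Delta_gw=A^{pq}D_{pq}w$, where $A$ is half the inverse of the Riemannian metric $g$. We have $R=g^{i\bar j}\hat R_{i\bar j}-\Delta_gF$ and $D_qF=A^{rs}D_{qrs}\varphi$. So the flow has the form
$$\dot\varphi=-A^{pq}A^{rs}D_{pqrs}\varphi+f(x,v),\qquad v=(D^2\varphi,D^3\varphi).\tag{8}$$
The functions $A=A(x,D^2\varphi)$ and $f$ are smooth wherever $\omega_\varphi>0$. By (7), their arguments stay in a compact subset of that region. In particular, $A$ is uniformly positive definite and $|A|+|DA|+|v|\le C$.

**Differentiating the equation.** Fix $k\ge1$ and put $W=D^k\varphi$. We claim that
$$\dot W=-A^{pq}A^{rs}D_{pqrs}W+Q,\qquad \|Q\|_{L^2}\le CN_{k+3}.\tag{9}$$
Apply $D^k$ to (8). Reordering derivatives produces curvature terms of $h$, which are bounded by $C\sum_{j\le k+2}|D^j\varphi|$.

The remaining terms of $Q$ are $D^kf$ and those in which at least one derivative falls on $A\otimes A$. Now $D(A\otimes A)$ is a smooth function of $(x,v)$, and $D^4\varphi$ is a component of $Dv$. So these terms are bounded by a constant plus a finite sum of products
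$$C|D^{j_1}v|\cdots|D^{j_m}v|,\qquad j_1,\dots,j_m\ge1,\quad l:=j_1+\dots+j_m\le k.$$
By Hölder's inequality and the first inequality in (I), each product has $L^2$ norm at most $C\|D^lv\|_{L^2}\le CN_{k+3}$. This proves (9).

**The energy estimate.** Write $\simeq$ for equality up to an error of size at most $CN_{k+3}N_{k+4}$. Integrating by parts twice and using (9),
$$\frac12\frac d{dt}\int|D^2W|^2=\int\langle D_{jiij}W,\dot W\rangle\simeq-\int A^{pq}A^{rs}\langle D_{jiij}W,D_{pqrs}W\rangle.\tag{10}$$
Two operations preserve the last integral up to $\simeq$.

- We may reorder the derivatives within either factor, since this produces only lower-order curvature terms.
- We may exchange the outermost derivatives of the two factors. Indeed, if $\Theta^{ip}(\cdot,\cdot)$ is a field of bilinear pairings bounded in $C^1$, then
$$\Bigl|\int\Theta^{ip}(D_iU,D_pU')-\int\Theta^{ip}(D_pU,D_iU')\Bigr|\le C\|U\|_{L^2}\|U'\|_{H^1}.$$
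To see this, integrate the derivative off $U$ in both integrals. The difference involves only $D\Theta$ and the curvature term $[D_i,D_p]U'$. We apply this with $U=U'=D^3W$.

Exchange one $i$ with $p$ and one $j$ with $r$. Then (10) becomes
$$\frac12\frac d{dt}\int|D^2W|^2\simeq-\int A^{pq}A^{rs}\langle D_{prij}W,D_{qsij}W\rangle .$$
As $A$ is uniformly positive definite, there is $c>0$ with
$$\frac d{dt}\|D^{k+2}\varphi\|_{L^2}^2\le-c\,\|D^{k+4}\varphi\|_{L^2}^2+CN_{k+3}N_{k+4}.\tag{11}$$
Put $y=1+\|D^{k+4}\varphi\|_{L^2}$. Since $\varphi$ is bounded, the second inequality in (I) gives
$$N_{k+3}N_{k+4}\le Cy^{\,2-1/(k+4)}.$$
The right side of (11) is therefore bounded above by a constant. Hence $\|D^{k+2}\varphi\|_{L^2}$ is bounded on $[0,\tau)$ for every $k$.

**Continuation.** By Sobolev embedding, all spatial derivatives of $\varphi$ are bounded on $M\times[0,\tau)$. By (8), so are those of $\dot\varphi$. Thus $\varphi(t)$ converges in $C^\infty$ as $t\to\tau$. By (7), the limit $\varphi(\tau)$ is a Kähler potential.

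Apply (S) to (8) with initial value $\varphi(\tau)$, after modifying $A$ and $f$ outside a neighbourhood of the jets of $\varphi(\tau)$ so that they are defined everywhere. For a short time the solution is a Calabi flow. It joins the original flow smoothly at $\tau$, because (8) determines all time derivatives from the spatial ones. ∎

## References

[CC] X. X. Chen and J. Cheng, *On the constant scalar curvature Kähler metrics (I), (II)*, J. Amer. Math. Soc. 34 (2021). Part I is arXiv:1712.06697.

[CDH] X. X. Chen, T. Darvas and W. He, *Compactness of Kähler metrics with bounds on Ricci curvature and $\mathcal I$ functional*, arXiv:1712.05095.

[CH] X. X. Chen and W. Y. He, *On the Calabi flow*, Amer. J. Math. 130 (2008), 539–570; arXiv:math/0603523.

[CW] X. X. Chen and Yuanqi Wang, *$C^{2,\alpha}$-estimate for Monge–Ampère equations with Hölder-continuous right hand side*, arXiv:1406.5825.

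[GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[Ha] R. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982), 255–306.

[He] W. He, *Local solution and extension to the Calabi flow*, arXiv:0904.0978.

[HZ] W. He and Y. Zeng, *The Calabi flow with rough initial data*, arXiv:1701.06943.

[JMR] T. Jeffres, R. Mazzeo and Y. Rubinstein, *Kähler–Einstein metrics with edge singularities*, Ann. of Math. 183 (2016), 95–176.

[Lu] Y.-C. Lu, *Holomorphic mappings of complex manifolds*, J. Differential Geom. 2 (1968), 299–312.

[LZZ] H. Li, L. Zhang and K. Zheng, *Calabi flow with bounded $L^p$ scalar curvature*, arXiv:2312.05816.

[MM] C. Mantegazza and L. Martinazzi, *A note on quasilinear parabolic equations on manifolds*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 11 (2012); arXiv:1010.0733.

[O] OpenAI, *A finite-time singularity of Calabi flow on projective space*, preprint, September 2026, github.com/openai/math.

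[PSS] D. H. Phong, N. Sesum and J. Sturm, *Multiplier ideal sheaves and the Kähler–Ricci flow*, Comm. Anal. Geom. 15 (2007), 613–632.

[RS] D. Riebesehl and F. Schulz, *A priori estimates and a Liouville theorem for complex Monge–Ampère equations*, Math. Z. 186 (1984), 57–66.

[Sz] G. Székelyhidi, *Remark on the Calabi flow with bounded curvature*, Univ. Iagel. Acta Math. 50 (2012); arXiv:1209.2649.

[TW] V. Tosatti and B. Weinkove, *The Calabi flow with small initial energy*, Math. Res. Lett. 14 (2007); arXiv:math/0608154.

[W] Yu Wang, *On the $C^{2,\alpha}$ regularity of the complex Monge–Ampère equations*, Math. Res. Lett. 19 (2012), 939–946.

[Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978), 339–411.
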